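\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\X}{{\bf X}}
\newcommand{\Y}{{\bf Y}}
\newcommand{\fin}{\hspace*{\fill}$\Box$\par\medskip}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{center}
{\Large\bf An elementary proof of the invariance principle\\[1mm] in total variation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract}:
Nourdin and Poly proved that the invariance principle for homogeneous multilinear polynomials with small influences holds in total variation, provided the law of each input dominates a fixed multiple of a uniform law on an interval of fixed length. We give a short and self-contained proof of their theorem. By Archimedes' theorem on the sphere, a uniform variable is the real part of a rotation invariant complex one. Rotating a block of inputs through a common angle then reduces the problem to a trigonometric polynomial in one variable. The proof needs no integration by parts, no Carbery--Wright inequality and no result on log-concave measures.}

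\section{Introduction and main result}

Consider i.i.d.\ centered random variables $X_1,X_2,\ldots$ of unit variance. The sums $(X_1+\dots+X_n)/\sqrt n$ always converge in law to a standard Gaussian variable, but they need not do so for the total variation distance
\[
d_{TV}(F,F')=\sup_{A\in\mathcal B(\R)}|P(F\in A)-P(F'\in A)|.
\]
Prohorov \cite{Pr} showed that they do exactly when one of them has a non-singular law.

This note concerns the analogous question in higher degree. Given $d\geq1$, let
\begin{equation}\label{p1}
Q_n({\bf x})=\sum_{j_1,\ldots,j_d=1}^{N_n}a_n(j_1,\ldots,j_d)\,x_{j_1}\cdots x_{j_d},
\end{equation}
where the real array $a_n$ is symmetric and is zero whenever two indices coincide. The two standing hypotheses are\footnote{In the first arXiv version of \cite{NP} the maximum is printed over $j_1\leq n$. The proof there takes $N_n=n$, so the maximum is meant over all the variables.}
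\begin{equation}\label{p2}
d!\sum_{j_1,\ldots,j_d=1}^{N_n}a_n(j_1,\ldots,j_d)^2=1,
\qquad
\lim_{n\to\infty}\ \max_{j_1\leq N_n}\sum_{j_2,\ldots,j_d=1}^{N_n}a_n(j_1,\ldots,j_d)^2=0.
\end{equation}
By the invariance principle of Rotar' \cite{Ro} and of Mossel, O'Donnell and Oleszkiewicz \cite{MOO}, the law of $Q_n(X_1,X_2,\ldots)$ is then asymptotically insensitive, in the weak sense, to the laws of the inputs. Nourdin and Poly \cite{NP} obtained the same conclusion in total variation for the following inputs.

\begin{defi}
Let $p\in(0,1]$ and $\alpha,\epsilon>0$. We write $X\in\mathcal C(p,\alpha)$ if
\begin{equation}\label{law}
X\overset{\rm law}{=}\eta(\alpha U+x_0)+(1-\eta)V
\end{equation}
for some $x_0\in\R$ and some independent $\eta,U,V$, with $\eta$ Bernoulli of parameter $p$ and $U$ uniform on $[-1,1]$. We write $\X=(X_1,X_2,\ldots)\in\mathcal D(\alpha,p,2+\epsilon)$ if the $X_j$ are independent centered elements of $\mathcal C(p,\alpha)$ with unit variance, and $\sup_jE|X_j|^{2+\epsilon}<\infty$.
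\end{defi}

\begin{thm}[Nourdin, Poly]\label{main}
Let $d\geq1$, let $Q_n$ satisfy (\ref{p1}) and (\ref{p2}), and let $\X,\Y\in\mathcal D(\alpha,p,2+\epsilon)$ for some $\alpha,\epsilon>0$ and $p\in(0,1]$. Then
\[
\lim_{n\to\infty}d_{TV}(Q_n(\X),Q_n(\Y))=0.
\]
\end{thm}

The difficulty is to show that a small perturbation of $Q_n(\X)$ barely changes its law in total variation, uniformly in the number of variables. In \cite{NP} this is done with the carr\'e du champ calculus of a Jacobi operator, a Poincar\'e inequality and the Carbery--Wright inequality \cite{CW}. Bally and Caramellino \cite{BC} use an abstract Malliavin calculus, and obtain rates for more general polynomials; see also \cite{BCP}. The simplest earlier proof we know, and the closest to ours, is that of Kosov and Zhukova \cite[Section 3]{KZ}. It takes the required regularity from Kosov's dimension-free theorem on polynomial images of log-concave measures \cite{Ko1}, which in turn rests on the localization lemma and on the Carbery--Wright inequality. It also uses an exponential inequality from \cite{BC}.

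Our proof uses none of these results, and its idea is as follows. Archimedes' theorem turns (\ref{law}) into $X_j=W_j+\mathrm{Re}\,Z_j$, where $Z_j$ may be rotated without changing the law of $X_j$. If all the $Z_j$ in a block of indices are rotated through the same angle, $Q_n(\X)$ becomes a trigonometric polynomial of degree at most $d$ in that angle. Its top coefficient depends only on the $Z_j$ of the block. Disjoint blocks therefore give independent top coefficients, and among many blocks one will almost certainly have a coefficient that is not too small. What remains is an estimate in one variable.

Several ingredients are borrowed. The splitting (\ref{law}) and the Gaussian smoothing are used in \cite{NP}, and our last step is the same triangle inequality as in \cite{KZ}. Conditioning on all but one parameter is the stratification method of \cite{DLS}. For Gaussian inputs, Kane \cite{Ka1,Ka2} studied polynomials along the circles $X\cos\theta+Y\sin\theta$ through the roots of the resulting trigonometric polynomial. Random partitions of the variables of a polynomial with small influences appear, for instance, in \cite{MZ}. Step 5 below is the Lindeberg argument of \cite{Ro,MOO}, included so that nothing has to be quoted. What we believe to be new is the use of Archimedes' theorem to make rotations available for the class $\mathcal C(p,\alpha)$, and the use of independent top coefficients in place of an anti-concentration theorem.

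Section 2 contains two lemmas, and Section 3 the proof of Theorem \ref{main}.

\section{Two useful lemmas}

\subsection{Shifting a trigonometric polynomial}

The first lemma is the only regularity estimate we need. It is of van der Corput type; see \cite[Section 3]{Ko2} for related bounds on the line, proved by integration by parts.

\begin{lemma}\label{trig}
Let $d\geq1$, let $T(\theta)=\sum_{l=-d}^db_le^{\ii l\theta}$ be real-valued with $b_d\neq0$, and let $\Phi$ be uniform on $[0,2\pi)$. For every $h\in\R$,
\[
d_{TV}\big(T(\Phi),T(\Phi)+h\big)\leq 8d^2\,|h/b_d|^{\frac1{2d}}.
\]
\end{lemma}
{\it Proof}. By symmetry we may take $h>0$. Put $r=|h/b_d|^{1/(2d)}$. For $a\in\R$, the function $e^{\ii d\theta}(T(\theta)-a)$ is a polynomial of degree $2d$ in $e^{\ii\theta}$, so
\[
|T(\theta)-a|=|b_d|\prod_{l=1}^{2d}|e^{\ii\theta}-z_l|
\]
for some complex numbers $z_l$. If this is at most $h$, then $|e^{\ii\theta}-z_l|\leq r$ for some $l$. Two points of the unit circle within $r$ of $z_l$ are at angular distance at most $\pi r$, whence $P(|e^{\ii\Phi}-z_l|\leq r)\leq r$. Thus
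\begin{equation}\label{ball}
P(|T(\Phi)-a|\leq h)\leq 2dr\qquad\mbox{for all }a\in\R.
\end{equation}

The same factorization shows that $T'$ and $T''$ have at most $2d$ zeros each on the circle. These zeros cut it into at most $4d$ open arcs $J$, on each of which $T$ and $|T'|$ are strictly monotone. So $T(\Phi)$ has density $\sum_Jf_J$, where $f_J$ equals $1/(2\pi|T'\circ(T|_J)^{-1}|)$ on the interval $T(J)$ and vanishes elsewhere. In particular $f_J$ is monotone on $T(J)$.

Write $T(J)=(a,a')$ and suppose that $f_J$ decreases there. Then $f_J(x)\leq f_J(x-h)$ outside $(a,a+h]$. Since $f_J-f_J(\cdot-h)$ has integral zero, (\ref{ball}) gives
\[
\frac12\int_\R|f_J(x)-f_J(x-h)|\,dx=\int_\R\big(f_J(x)-f_J(x-h)\big)_+dx\leq\int_a^{a+h}f_J(x)\,dx\leq 2dr.
\]
The increasing case follows by reflection. Summing over $J$ proves the lemma.\fin

\subsection{Moments of multilinear polynomials}

The second lemma is a standard form of hypercontractivity. We recall its proof, which is based on the known inequality (\ref{two}); see \cite{Ri}. For a finite set $S$ we write $x^S=\prod_{j\in S}x_j$.

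\begin{lemma}\label{mom}
Let $q\geq2$, and let $\xi_1,\ldots,\xi_N$ be independent centered complex random variables with $\|\xi_j\|_q\leq K$. For every $k\geq0$ and all complex coefficients $b_S$,
\[
\Big\|\sum_{|S|=k}b_S\,\xi^S\Big\|_q^2\leq\big((q-1)K^2\big)^k\sum_{|S|=k}|b_S|^2.
\]
\end{lemma}
{\it Proof}. We first check that, if $A,D\in L^q$ and $E[D|A]=0$, then
\begin{equation}\label{two}
\|A+D\|_q^2\leq\|A\|_q^2+(q-1)\|D\|_q^2.
\end{equation}
We may assume $\|A\|_q>0$. For real $t$, set $u(t)=E|A+tD|^q$. Jensen's inequality gives $u\geq u(0)>0$, so $u'(0)=0$. By H\"older's inequality,
\[
u''\leq q(q-1)E\big[|A+tD|^{q-2}|D|^2\big]\leq q(q-1)u^{1-2/q}\|D\|_q^2.
\]
Hence $(u^{2/q})''\leq\frac2qu^{2/q-1}u''\leq2(q-1)\|D\|_q^2$, and integrating twice gives (\ref{two}).

The lemma is trivial if $k=0$ or $N=0$. Otherwise the sum is $A+\xi_NB$, where $A$ and $B$ are sums of the same kind in $\xi_1,\ldots,\xi_{N-1}$, of degrees $k$ and $k-1$. By (\ref{two}) its squared norm is at most $\|A\|_q^2+(q-1)K^2\|B\|_q^2$, and we conclude by induction on $N$.\fin

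\section{Proof of Theorem \ref{main}}

We may assume that $\epsilon\leq1$ and that $\X$ and $\Y$ are independent. Dropping the index $n$, write
\[
Q({\bf x})=\sum_{S\subset\{1,\ldots,N\},\,|S|=d}c_S\,x^S,\qquad I_j=\sum_{S\ni j}c_S^2,\qquad\tau=\max_jI_j,
\]
where $c_{\{j_1,\ldots,j_d\}}=d!\,a_n(j_1,\ldots,j_d)$. Then (\ref{p2}) says that $\sum_Sc_S^2=1$ and that $\tau\to0$ as $n\to\infty$. Note that $\sum_jI_j=d$. Fix an integer $m\geq1$, and take $n$ so large that
\begin{equation}\label{small}
4d\,m^{d+1}\tau<1.
\end{equation}

\medskip
{\bf Step 1: Bringing in angles}.
Let $H$ and $\Theta$ be independent and uniform on $[-1,1]$ and $[0,2\pi)$. By Archimedes' theorem, the point
\[
\big(\sqrt{1-H^2}\cos\Theta,\ \sqrt{1-H^2}\sin\Theta,\ H\big)
\]
is uniform on the unit sphere. Its first coordinate thus has the law of the third, that is, it is uniform on $[-1,1]$. Substituting it for $U$ in (\ref{law}), we may assume that
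\[
X_j=W_j+\mathrm{Re}\,Z_j,\qquad W_j=\eta_jx_{0,j}+(1-\eta_j)V_j,\qquad Z_j=\alpha\,\eta_j\sqrt{1-H_j^2}\;e^{\ii\Theta_j},
\]
where all the variables $\eta_j,V_j,H_j,\Theta_j$ are independent. The $Z_j$ are independent and centered, with $|Z_j|\leq\alpha$ and $E|Z_j|^2=s:=2p\alpha^2/3$.

\bigskip
{\bf Step 2: Choosing blocks}.
We claim that there is a partition $B_1,\ldots,B_m$ of $\{1,\ldots,N\}$ such that
\begin{equation}\label{blocks}
\mu_k:=\sum_{S\subset B_k}c_S^2\geq\tfrac12m^{-d},\qquad k=1,\ldots,m.
\end{equation}
Assign the indices to the blocks independently and uniformly. Each event $\{S\subset B_k\}$ has probability $m^{-d}$, and two such events are independent when the sets $S$ are disjoint. So $E\mu_k=m^{-d}$ and
\[
\mathrm{Var}\,\mu_k\leq m^{-d}\sum_{S\cap S'\neq\emptyset}c_S^2c_{S'}^2\leq m^{-d}\sum_jI_j^2\leq m^{-d}d\,\tau.
\]
By Chebyshev's inequality and a union bound, (\ref{blocks}) fails with probability at most $4d\,m^{d+1}\tau<1$. From now on, the partition is deterministic and satisfies (\ref{blocks}).

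\bigskip
{\bf Step 3: Finding a good block}.
Set $L_k=\sum_{S\subset B_k}c_SZ^S$. Orthogonality gives $E|L_k|^2=s^d\mu_k$, and Lemma \ref{mom} gives $E|L_k|^4\leq(3\alpha^2)^{2d}\mu_k^2$. Put $\delta=\frac12(s/m)^{d/2}$, so that $\delta^2\leq\frac12E|L_k|^2$ by (\ref{blocks}). By the Paley--Zygmund inequality,
\[
P(|L_k|\geq\delta)\geq\frac{(E|L_k|^2)^2}{4E|L_k|^4}\geq\kappa:=\frac14\Big(\frac{2p}9\Big)^{2d}.
\]
The blocks are disjoint, so $L_1,\ldots,L_m$ are independent and
\begin{equation}\label{good}
P\big(\max_k|L_k|<\delta\big)\leq(1-\kappa)^m.
\end{equation}

\medskip
{\bf Step 4: Rotating the good block}.
We now show that, for every $h\in\R$,
\begin{equation}\label{shift}
d_{TV}\big(Q(\X),Q(\X)+h\big)\leq(1-\kappa)^m+16d^2(m/s)^{\frac14}\,|h|^{\frac1{2d}}.
\end{equation}
Let $\Phi_1,\ldots,\Phi_m$ be independent uniform angles, independent of everything else, and set
\[
X_j'=W_j+\mathrm{Re}\big(e^{\ii\Phi_k}Z_j\big)=W_j+\tfrac12Z_je^{\ii\Phi_k}+\tfrac12\overline{Z_j}e^{-\ii\Phi_k},\qquad j\in B_k.
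\]
Adding constants to the $\Theta_j$ modulo $2\pi$ does not change their joint law, so $Q(\X')$ has the law of $Q(\X)$.

Condition on all the $W_j$ and $Z_j$. Suppose that $|L_k|\geq\delta$ for some $k$, take the least such $k$, and condition also on the $\Phi_l$ with $l\neq k$. The angle $\Phi_k$ is still uniform, and $Q(\X')=T(\Phi_k)$ for a real trigonometric polynomial $T$ of degree at most $d$. The monomial indexed by $S$ contributes to the frequency $d$ only if $S\subset B_k$, and it then contributes $2^{-d}c_SZ^S$. Hence the top coefficient of $T$ is $b_d=2^{-d}L_k$. By Lemma \ref{trig}, for any Borel set $A$, the conditional probabilities of $\{Q(\X')\in A\}$ and $\{Q(\X')+h\in A\}$ differ by at most
\[
8d^2\big(2^d|h|/\delta\big)^{\frac1{2d}}\leq16d^2(m/s)^{\frac14}|h|^{\frac1{2d}}.
\]
If there is no such $k$, they differ by at most $1$. Taking expectations and using (\ref{good}), we get (\ref{shift}). The same bound holds for $\Y$.

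\bigskip
{\bf Step 5: Comparing the smoothed laws}.
Let $G\sim N(0,1)$ be independent of $(\X,\Y)$, and let $\sigma>0$. Put $q=2+\epsilon\in(2,3]$, and let $K\geq1$ bound all the norms $\|X_j\|_q$ and $\|Y_j\|_q$. We show that
\begin{equation}\label{lind}
d_{TV}\big(Q(\X)+\sigma G,\,Q(\Y)+\sigma G\big)\leq4d\,(2K^2)^{dq/2}\,\sigma^{-q}\tau^{\epsilon/2}.
\end{equation}
For a Borel set $A$, let $f(x)=P(x+\sigma G\in A)$. Differentiating the Gaussian density, we see that $f$ is smooth with bounded derivatives, and that $|f''|\leq2\sigma^{-2}$ and $|f'''|\leq3\sigma^{-3}$. By Taylor's formula,
\begin{equation}\label{taylor}
\big|f(x+y)-f(x)-f'(x)y-\tfrac12f''(x)y^2\big|\leq2\min\big(|y/\sigma|^2,|y/\sigma|^3\big)\leq2|y/\sigma|^q.
\end{equation}
Replace the $X_j$ by the $Y_j$ one at a time. At the $j$th replacement, the value of $Q$ changes from $R_j+X_jD_j$ to $R_j+Y_jD_j$, where $(R_j,D_j)$ is independent of $(X_j,Y_j)$. Here $D_j$ is multilinear and homogeneous of degree $d-1$ in the other variables, and its squared coefficients sum to $I_j$. So $\|D_j\|_q^2\leq(2K^2)^{d-1}I_j$ by Lemma \ref{mom}. Since $X_j$ and $Y_j$ have the same first two moments, (\ref{taylor}) yields
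\[
\big|Ef(R_j+X_jD_j)-Ef(R_j+Y_jD_j)\big|\leq4K^q\sigma^{-q}E|D_j|^q\leq4(2K^2)^{dq/2}\sigma^{-q}I_j^{q/2}.
\]
Summing over $j$ and using $\sum_jI_j^{q/2}\leq d\,\tau^{\epsilon/2}$ gives (\ref{lind}).

\bigskip
{\bf Step 6: Conclusion}.
Conditionally on $G$, apply (\ref{shift}) with $h=\sigma G$. As $E|G|^{1/(2d)}\leq1$, this gives
\[
d_{TV}\big(Q(\X),Q(\X)+\sigma G\big)\leq(1-\kappa)^m+16d^2(m/s)^{\frac14}\sigma^{\frac1{2d}},
\]
and likewise for $\Y$. By (\ref{lind}) and the triangle inequality, under (\ref{small}) we have
\begin{equation}\label{final}
d_{TV}\big(Q(\X),Q(\Y)\big)\leq2(1-\kappa)^m+C\,m^{\frac14}\sigma^{\frac1{2d}}+C\,\sigma^{-q}\tau^{\epsilon/2},
\end{equation}
where $C$ depends only on $d,p,\alpha$ and $K$. Let first $n\to\infty$, so that $\tau\to0$, then $\sigma\to0$, and finally $m\to\infty$. Theorem \ref{main} follows.\fin

\noindent{\bf Remark}.
The proof also gives a rate. In (\ref{final}), take $m=1+\lfloor\kappa^{-1}\log(1/\tau)\rfloor$, which satisfies (\ref{small}) for small $\tau$, and $\sigma=\tau^{2d\gamma}$ with $\gamma=\epsilon/(2+4d(2+\epsilon))$. For $\epsilon\leq1$, this yields
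\[
d_{TV}(Q(\X),Q(\Y))=O\big(\tau^\gamma\log^{1/4}(1/\tau)\big)\qquad\mbox{as }\tau\to0.
\]
With third moments, $\gamma=1/(12d+2)$. The deeper tools of \cite{KZ} give the better exponent $1/(6d+2)$, so the gain here is in simplicity and not in the rate.

\end{document}
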